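\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title[TASEP with measurable speed functions]
{Hydrodynamic limits for TASEP with measurable speed functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

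\begin{abstract}
We study the totally asymmetric simple exclusion process whose jump rates depend on position and height through a macroscopic speed function. Butt, Georgiou and Scalas proved a hydrodynamic limit when this function is continuous off a locally finite family of monotone curves and grows sub-logarithmically. We prove a hydrodynamic limit for every Borel speed function that is locally bounded away from $0$ and $\infty$ and satisfies an Osgood growth condition, when the mean waiting times are averages over windows whose width diverges, however slowly, on the lattice scale. The limit is characterised by a maximal-current principle. The conditions on the windows and on the growth are both sharp.

For rates sampled pointwise we obtain the same limit whenever the two semicontinuous envelopes of the speed function define the same last-passage problem. This covers the earlier theorem and allows dense discontinuities. The condition is necessary and sufficient for all consistent discretisations to converge, and also for uniqueness of viscosity solutions of the limiting Hamilton--Jacobi equation. In particular, uniqueness holds in the height-dependent setting in which it had been left open.
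\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the totally asymmetric simple exclusion process (TASEP), particles on $\Z$ jump to the right onto empty sites after exponential waiting times. The integrated current forms a growing interface, and the times at which this interface passes the points of $\Z^2$ are the passage times of a directed last-passage percolation (LPP) model. When all rates equal one, Rost \cite{Rost} found the limit shape, which in LPP terms is
\begin{equation}\label{eq:gamma}
\gamma(\xi)=\big(\sqrt{\xi_1}+\sqrt{\xi_2}\big)^2,\qquad \xi\in\R^2_+=[0,\infty)^2 .
\end{equation}
On the Euler scale the height function then solves $v_t+f(v_x)=0$, where $f(\rho)=\rho(1-\rho)$.

If the rate of a jump is prescribed by a function $\tilde c$ of the macroscopic position and height, the equation one expects is
\begin{equation}\label{eq:HJ}
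v_t+\tilde c(x,-v)\,f(v_x)=0,\qquad v(\cdot,0)=v_0 .
\end{equation}
This paper asks how irregular $\tilde c$ may be before the hydrodynamic limit, or the well-posedness of \eqref{eq:HJ}, is lost.

\subsection{Inhomogeneous LPP and particle systems}
Continuously varying rates were treated in \cite{CR,Bah,Rez} for particle systems and growth models, and in \cite{RT} for LPP. Discontinuous rates that depend on position alone were studied in \cite{GKS} for TASEP, and in \cite{CEK}, through mollified speeds, for zero-range processes. Calder \cite{Cal} proved a continuum limit for LPP with piecewise Lipschitz means that jump across disjoint increasing curves. Ciech and Georgiou \cite{CG} allowed a locally finite family of monotone curves that may intersect.

The closest work to ours is that of Butt, Georgiou and Scalas \cite{BGS}. They combine \cite{CG} with Sepp\"al\"ainen's variational coupling \cite{Sep99} to prove the hydrodynamic limit of the height-dependent TASEP. Their speed function is continuous off a locally finite family of monotone curves, of which the increasing ones are $C^1$ and none is parallel to an LPP axis, and it grows more slowly than a logarithm. To our knowledge this is the most general result available for the model.

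Some restriction on pointwise sampling is needed. A slow bond alters the speed function only on a line, and yet it changes the macroscopic current \cite{Sep01,BSS}.

\subsection{Discontinuous Hamilton--Jacobi equations}
In \cite{BGS} the limit is shown to be a viscosity solution of \eqref{eq:HJ}, in a sense that uses semicontinuous envelopes of the coefficient as in \cite{Ishii}. Uniqueness is deduced from \cite{CH} when $\tilde c$ does not depend on the height, and is left open otherwise \cite[Remark 2.17]{BGS}. The difficulty is that the Hamiltonian is then discontinuous, and not monotone, in the unknown itself.

We borrow several ideas from the theory of eikonal equations. For coercive equations with measurable coefficients, almost everywhere subsolutions, lengths that ignore null sets, and approximation by mollification appear in \cite{DP,CS}; see also \cite{BD}. For discontinuous running costs, uniqueness was related to the agreement of two value functions in \cite{Sor,GS}. One-sided conditions on the coefficient that yield comparison appear in \cite{Sor,DE,CH}. Calder \cite{Cal} proved a comparison principle for the equation satisfied by the LPP shape function in his setting, and derived formally its equivalence with the TASEP equation. A recent preprint \cite{Oha} considers boundary value problems with Hamiltonians that are discontinuous in all variables. We do not use it, and we shall see that uniqueness for \eqref{eq:HJ} does require a condition on the coefficient.

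\subsection{Contributions}
The first main result, Theorem \ref{thm:LLN}, is a hydrodynamic limit in two parts. Part (a) requires no continuity of the speed function at any point, provided the mean waiting times are averaged over windows of diverging microscopic width. Part (b) applies to pointwise sampling, and to every other consistent discretisation, under a \emph{no gap} condition. Part (b) contains \cite[Theorem 2.9]{BGS}, and it also covers dense discontinuities and nowhere differentiable interfaces. In both parts sub-logarithmic growth is replaced by an Osgood condition, which allows linear growth. Proposition \ref{prop:sharp} shows that the hypotheses on the windows and on the growth are sharp, and that our mild restriction on the initial profile cannot be dropped. That restriction is void under the hypotheses of \cite{BGS}.

The second main result, Theorem \ref{thm:ae}, is that the limit solves \eqref{eq:HJ} almost everywhere, and has maximal current among such solutions, for every lower semicontinuous speed function. In \cite{BGS} the almost everywhere equation needs a further assumption on the slopes of the curves, and the maximal-current principle, which goes back to \cite{Sep99}, is proved for height-independent rates.

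The third main result, Theorem \ref{thm:unique}, is that the no gap condition is equivalent to uniqueness of viscosity solutions, and also to convergence of all consistent discretisations. It settles the uniqueness question of \cite{BGS}.

We do not use the variational coupling, nor the results of \cite{CG,BGS}. The inequality $-v_t\le\tilde c f(v_x)$ turns into a family of \emph{linear} inequalities between measures when it is written for the time at which the interface reaches a given point. These inequalities pass to the limit under weak convergence of the mean waiting times, and they survive mollification. The only inputs from the homogeneous model are Rost's theorem and the Burke property.

\subsection{Structure of the paper}
Section \ref{sec:results} contains the model and the statements. In Section \ref{sec:LLN} we prove the law of large numbers for averaged rates. In Section \ref{sec:sol} we show that limit points solve \eqref{eq:HJ}. Section \ref{sec:unique} treats uniqueness and completes the proof of the hydrodynamic limit. Appendix \ref{app:gap} proves a local criterion for the no gap condition, and Appendix \ref{app:ex} contains the counterexamples.

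\section{Model and Results}\label{sec:results}

\subsection{Last passage percolation with a measurable speed function}
For $p,q\in\R^2$ write $p\le q$ if $p_i\le q_i$ for $i=1,2$, and $p\ll q$ if both inequalities are strict. Put $|p|=|p_1|+|p_2|$ and $\one=(1,1)$. The lower and upper semicontinuous envelopes of a function $g$ are $g_*\le g\le g^*$. As in \cite{BGS}, the speed function is denoted by $c$ in LPP coordinates and by $\tilde c(x,y)=c(x+y,y)$ in particle coordinates. The next assumption is in force throughout.

\begin{assumption}\label{ass:c}
The function $c:\R^2\to(0,\infty)$ is Borel, $c$ and $m:=1/c$ are locally bounded, and $M(r):=\sup_{|p|\le r}c(p)$ satisfies
\begin{equation}\label{eq:osgood}
\int_0^\infty\frac{dr}{M(r)}=\infty .
\end{equation}
\end{assumption}

Note that $c^*=1/m_*$ also satisfies Assumption \ref{ass:c}.

A \emph{path} is a Lipschitz map $\pi:[0,1]\to\R^2$ with nondecreasing coordinates. It has \emph{constant speed} if $\pi_1+\pi_2$ is affine. For a locally bounded Borel function $g\ge0$ and $p\le q$, set
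\[
\ell_g(\pi)=\int_0^1 g(\pi(s))\,\gamma(\pi'(s))\,ds,\qquad
\Gamma[g](p,q)=\sup\{\ell_g(\pi):\pi(0)=p,\ \pi(1)=q\}.
\]
Every path can be reparametrised to constant speed without changing $\ell_g$. We will use that $\gamma$ is concave and $1$-homogeneous, with $|\xi|\le\gamma(\xi)\le2|\xi|$.

\begin{definition}\label{def:gap}
The speed function has \emph{no gap} if
\[
\Gamma[m^*](p,q)\le\Gamma[m_*](p',q')\qquad\text{whenever } p'\ll p\le q\ll q'.
\]
\end{definition}

This can be checked locally. Call $N\subset\R^2$ \emph{negligible} if $\pi^{-1}(N)$ is Lebesgue-null for every nonconstant path of constant speed. Sets of zero length, strictly decreasing curves, and countable unions of these are negligible. Call $e\in\R^2$ a \emph{slow direction} at $p$ if $c^*(p+e/k)\to c_*(p)$ as $k\to\infty$. At a continuity point of $c$ every direction is slow.

\begin{proposition}\label{prop:gap}
The speed function has no gap if the following two conditions hold.
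\begin{enumerate}
\item There is a countable set $\mathcal E\subset\R^2$ such that every point outside a negligible set has a slow direction in $\mathcal E$.
\item For each horizontal or vertical line, some vector is a slow direction at almost every point of that line.
\end{enumerate}
\end{proposition}

\begin{remark}\label{rem:examples}
The speed functions of \cite[Assumptions 2.1, 2.2, 2.4 and 2.7]{BGS} satisfy Assumption \ref{ass:c} and have no gap. Indeed, their terminal points, intersection points and decreasing curves form a negligible set. At any other point of a discontinuity curve, $c=c_*$ is the limit of $c$ from one side, so one of $(0,\pm1)$ is slow. Moreover, each horizontal or vertical line contains only countably many discontinuities.

Proposition \ref{prop:gap} also applies to the following, with $\mathcal E=\{(\pm1,0),(0,\pm1)\}$:
\begin{itemize}
\item any $c$ whose set of discontinuities is negligible;
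\item any two-valued $c$ that is constant above, and constant below, the graph of a continuous function;
\item $c=1+\sum_ka_k1_{B_k}$, where the $B_k$ are distinct discs and the $a_k>0$ are summable. Here the discontinuities may be dense.
\end{itemize}
The slow bond, $c=r<1$ on the diagonal and $c=1$ elsewhere, has a gap.
\end{remark}

We next specify how mean waiting times are read off from $m$.

\begin{definition}\label{def:disc}
A sequence $m_n:\Z^2\to(0,\infty)$ is a \emph{consistent discretisation} if, for some $r_n\to0$,
\[
\inf_{|p-u/n|\le r_n}m(p)\le m_n(u)\le\sup_{|p-u/n|\le r_n}m(p)\qquad\text{for all } u\in\Z^2 .
\]
Given a probability density $\kappa$ supported in $\{|b|\le1\}$ and numbers $0\le\e_n\to0$, the \emph{window averages} are the consistent discretisation
\begin{equation}\label{eq:window}
m_n(u)=g_n(u/n),\qquad g_n(p)=\int m(p+\e_nb)\,\kappa(b)\,db .
\end{equation}
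They are \emph{mesoscopic} if $n\e_n\to\infty$. The choice $\e_n=0$ is the pointwise sampling of \cite{CG,BGS}.
\end{definition}

\subsection{The height-dependent TASEP}
The state of the $n$-th process is a height function $z^n(t)\in\Z^\Z$ with occupation variables $\eta^n_{i-1}=z^n_i-z^n_{i-1}\in\{0,1\}$. When $(\eta^n_{i-1},\eta^n_i)=(1,0)$ and $z_i^n=-j$, the height $z^n_i$ decreases by one at rate $1/m_n(i+j,j)$. For pointwise sampling this rate is $\tilde c(i/n,j/n)$.

We construct the process from its jump times. The height function is encoded by the set
\[
A^n_t=\{u\in\Z^2: u_2<-z^n_{u_1-u_2}(t)\},
\]
which is a down-set for the order $\le$. Let $(\omega_u)_{u\in\Z^2}$ be independent exponential variables of mean one, independent of $z^n(0)$. Put $G^n=0$ on $A^n_0$. Put $G^n(u)=\infty$ if infinitely many sites below $u$ lie outside $A_0^n$; in that case the particle or the hole needed for the jump does not exist. At the remaining sites define
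\begin{equation}\label{eq:rec}
G^n(u)=\max\{G^n(u-(1,0)),\,G^n(u-(0,1))\}+m_n(u)\,\omega_u .
\end{equation}
Then \eqref{eq:rec} holds at all $u\notin A_0^n$, and we set $A^n_t=\{G^n\le t\}$. By \eqref{eq:osgood}, $\sum_km_n(u+k\one)=\infty$, so the heights stay finite almost surely. By the memoryless property, this process has the law of the one built from Poisson clocks in \cite{BGS}. Our almost sure estimates come from the Borel--Cantelli lemma, so the coupling of different values of $n$ plays no role.

A \emph{profile} is a nondecreasing $1$-Lipschitz function $v_0:\R\to\R$. We put $v^n(x,t)=n^{-1}z^n_{\fl{nx}}(nt)$ and assume that, almost surely or in probability,
\begin{equation}\label{eq:init}
v^n(x,0)\to v_0(x)\qquad\text{for every } x\in\R .
\end{equation}

\begin{definition}\label{def:reg}
A profile $v_0$ is \emph{regular} if $c$ is continuous at almost every point of each horizontal or vertical line that contains a nondegenerate segment of the initial curve $\{(x-v_0(x),-v_0(x)):x\in\R\}$.
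\end{definition}

If the density $v_0'$ is not identically $0$ or identically $1$ on any interval, then $v_0$ is regular for every $c$. For the speed functions of \cite{BGS}, every profile is regular by Remark \ref{rem:examples}.

An \emph{evolution} is a locally Lipschitz function $w:\R\times[0,\infty)\to\R$ that is nonincreasing in $t$ and such that each $w(\cdot,t)$ is a profile. It is \emph{$c$-admissible} if its current does not exceed the local capacity, that is,
\begin{equation}\label{eq:adm}
-w_t\le\tilde c(x,-w)\,f(w_x)\qquad\text{a.e.}
\end{equation}
Let $\cS(v_0)$ be the set of $c$-admissible evolutions with $w(\cdot,0)=v_0$. It contains $w\equiv v_0$. The \emph{maximal-current evolution} is
\begin{equation}\label{eq:v}
v(x,t)=\inf\{w(x,t):w\in\cS(v_0)\}.
\end{equation}
We check in Section \ref{sec:arrival} that $v$ is indeed an evolution.

We say that \emph{the hydrodynamic limit holds for $v_0$} if \eqref{eq:init} implies that $v^n\to v$ uniformly on compact subsets of $\R\times[0,\infty)$, in the same mode of convergence. By telescoping, this gives the density profile $\rho=v_x$:
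\[
\frac1n\sum_{i=\fl{na}}^{\fl{nb}}\eta^n_i(nt)\to\int_a^b\rho(x,t)\,dx\qquad(a<b,\ t\ge0).
\]

\begin{theorem}[Hydrodynamic limit]\label{thm:LLN}
Let $c$ satisfy Assumption \ref{ass:c}, and suppose that either
\begin{enumerate}
\item[(a)] the $m_n$ are mesoscopic window averages; or
\item[(b)] $c$ has no gap and $(m_n)$ is any consistent discretisation, for instance pointwise sampling.
\end{enumerate}
Then the hydrodynamic limit holds
\begin{enumerate}
\item for every regular profile;
\item for $v_0+s$, where $v_0$ is any profile and $s\in\R$ lies outside a countable set that depends only on $c$ and $v_0$;
\item for every profile, if $\tilde c(x,y)$ does not depend on $y$.
\end{enumerate}
\end{theorem}

By \emph{step initial data} we mean $z^n_i(0)=\min\{i,0\}$, that is, $A^n_0=\Z^2\setminus\Z^2_+$.

\begin{proposition}[Sharpness]\label{prop:sharp}
\leavevmode
\begin{enumerate}
\item Fix $\kappa$ and $(\e_n)$ with $\liminf n\e_n<\infty$; pointwise sampling is allowed. There is a two-valued $c$, for which every profile is regular, such that for step initial data and some $t$ the variables $v^n(0,t)$ do not converge in law.
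\item Let $M$ be positive, continuous and nondecreasing, and suppose it violates \eqref{eq:osgood}. For $c(p)=M(|p|)$, pointwise sampling and step initial data, $v^n(0,t)\to-\infty$ almost surely for all large $t$.
\item For mesoscopic window averages, there are a two-valued $c$ and two sequences of initial data with the same profile that have different limits.
\end{enumerate}
\end{proposition}

Thus window averages yield a hydrodynamic limit for all speed functions and all regular profiles if and only if $n\e_n\to\infty$.

\subsection{Discontinuous Hamilton--Jacobi equations and scalar conservation laws}

\begin{theorem}[Almost everywhere solution]\label{thm:ae}
Suppose that $c$ agrees almost everywhere with a lower semicontinuous function, and let the initial profile be as in Theorem \ref{thm:LLN}(1), (2) or (3). Then $v$ solves \eqref{eq:HJ} almost everywhere, and $\rho=v_x$ is a weak solution of
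\[
\rho_t+\big(\tilde c(x,-v)f(\rho)\big)_x=0,\qquad\rho(\cdot,0)=v_0'.
\]
If $w$ is any other evolution that solves \eqref{eq:HJ} almost everywhere, then for almost every $x$ and all $t$,
\begin{equation}\label{eq:maxcur}
\int_0^t\tilde c(x,-w)f(w_x)\,ds\le\int_0^t\tilde c(x,-v)f(v_x)\,ds .
\end{equation}
\end{theorem}

For a general Borel $c$ the equation can fail on a set of positive measure; see Remark \ref{rem:fail}. This is the reason for defining $v$ through an inequality.

\begin{definition}\label{def:visc}
Let $w:\R\times[0,\infty)\to\R$ be continuous, with $w(\cdot,0)=v_0$ and each $w(\cdot,t)$ a profile. It is a \emph{viscosity solution} of \eqref{eq:HJ} if, for every $\phi\in C^1$ and at points with $t>0$,
\begin{align}
\phi_t+\tilde c_*(x,-w)f(\phi_x)&\le0\quad\text{at local maxima of } w-\phi,\label{eq:sub}\\
\phi_t+\tilde c^*(x,-w)f(\phi_x)&\ge0\quad\text{at local minima of } w-\phi.\label{eq:super}
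\end{align}
\end{definition}

These are the envelope-selected solutions of \cite[Definition 2.14]{BGS}, in the class used in \cite[Theorem 2.19]{BGS}. At the points in question $\phi_x\in[0,1]$ automatically.

\begin{theorem}[Uniqueness criterion]\label{thm:unique}
Under Assumption \ref{ass:c} the following are equivalent.
\begin{enumerate}
\item[(i)] The speed function has no gap.
\item[(ii)] For every regular profile, \eqref{eq:HJ} has exactly one viscosity solution.
\item[(iii)] For every regular profile, every consistent discretisation and all deterministic initial data satisfying \eqref{eq:init}, $v^n(x,t)$ converges in probability for all $(x,t)$.
\end{enumerate}
When they hold, the solution in \textup{(ii)} is $v$. In particular, for the speed functions of \cite{BGS} the viscosity solution is unique for every initial profile.
\end{theorem}

We do not claim that the no gap condition is necessary for the convergence of one particular discretisation.

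\section{Law of large numbers for the height functions}\label{sec:LLN}

Put $\nu(\rho)=(\rho,1-\rho)$. By the Cauchy--Schwarz inequality, for $\rho\in[0,1]$ and $\xi\in\R^2_+$,
\begin{equation}\label{eq:dual}
f(\rho)\gamma(\xi)\le\nu(\rho)\cdot\xi,\qquad\text{with equality at }\xi=((1-\rho)^2,\rho^2),\text{ where }\gamma(\xi)=1 .
\end{equation}
We also need a standard semicontinuity property.

\begin{lemma}\label{lem:usc}
Let $\bar g\ge0$ be upper semicontinuous and let $g_n\ge0$ be Borel, with $\limsup g_n(p_n)\le\bar g(p)<\infty$ whenever $p_n\to p$. If paths $\pi_n$ converge uniformly to a path $\pi$, then $\limsup\ell_{g_n}(\pi_n)\le\ell_{\bar g}(\pi)$.
\end{lemma}

\begin{proof}
Divide $[0,1]$ into intervals $I$ of length $2^{-k}$, and write $\Delta_I$ for the increment over $I$. Jensen's inequality gives $\ell_{g_n}(\pi_n)\le\sum_I(\sup_Ig_n\circ\pi_n)\,\gamma(\Delta_I\pi_n)$. Hence
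\[
\limsup_n\ell_{g_n}(\pi_n)\le\sum_I\big(\max_I\bar g\circ\pi\big)\,\gamma(\Delta_I\pi).
\]
The right side is the integral of a step function. These step functions are uniformly bounded, and their upper limit as $k\to\infty$ is at most $\bar g(\pi)\gamma(\pi')$ almost everywhere. Apply Fatou's lemma.
\end{proof}

\subsection{Arrival times}\label{sec:arrival}
To an evolution $w$ we associate its interface, its occupied region and its arrival time:
\begin{gather*}
P(x,t)=(x-w(x,t),-w(x,t)),\qquad A_t=\{p:p_2\le-w(p_1-p_2,t)\},\\
T(p)=\inf\{t\ge0:p\in A_t\}\in[0,\infty].
\end{gather*}
The set $A_t=\{T\le t\}$ is a closed down-set with boundary $P(\R,t)$. Its interior $A_t^\circ$ is given by the strict inequality, and $p\ll q\in A_t$ implies $p\in A_t^\circ$. The function $T$ is nondecreasing and lower semicontinuous. It is locally bounded on the open set
\[
O=\Big(\bigcup_tA_t^\circ\Big)\setminus A_0,
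\]
and a path with both endpoints in $O$ lies in $O$. We also write
\[
D_t(q)=\{p:p\le q\}\setminus A_t^\circ .
\]
The objects that belong to a second evolution $\bar w$ carry a bar. Note that $w\le\bar w$ if and only if $T\le\bar T$.

If $w\in\cS(v_0)$, then $|P_t|\le M(|P|)/2$ almost everywhere. By \eqref{eq:osgood}, the family $\cS(v_0)$ is therefore locally bounded and locally equi-Lipschitz. So its infimum $v$ is an evolution.

For fixed $x$ the map $t\mapsto-w(x,t)$ is monotone and locally Lipschitz, and the shear $(x,y)\mapsto(x+y,y)$ preserves area. Hence, for Borel $\varphi\ge0$,
\begin{equation}\label{eq:area}
\int_O\varphi(p)\,dp=\iint\varphi(P)\,(-w_t)\,dx\,dt .
\end{equation}
In particular, $P$ avoids any given null set almost everywhere on $\{w_t<0\}$. It follows that $\cS(v_0)$ and $v$ do not change when $c$ is modified on a null set.

\begin{lemma}[Linearisation]\label{lem:lin}
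An evolution is $c$-admissible if and only if, for every $\xi\in\R^2_+$,
\begin{equation}\label{eq:lin}
\xi\cdot\nabla T\ge\gamma(\xi)\,m\qquad\text{in the sense of distributions on } O.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty(O)$. We have $T=\int_0^\infty(1-1_{A_t})\,dt$, and the outer normal of $A_t$ multiplied by arclength is $\nu(w_x)\,dx$. The divergence theorem gives
\[
-\int T\,\xi\cdot\nabla\varphi\,dp=\int_0^\infty\!\!\int_{A_t}\xi\cdot\nabla\varphi\,dp\,dt=\iint\varphi(P)\,\nu(w_x)\cdot\xi\,dx\,dt .
\]
Together with \eqref{eq:area}, this shows that $\xi\cdot\nabla T-\gamma(\xi)m$ is the Radon measure on $O$ obtained by pushing forward $h_\xi\,dx\,dt$ under $P$, where
\[
h_\xi=\nu(w_x)\cdot\xi+\gamma(\xi)\,m(P)\,w_t .
\]
If $w$ is $c$-admissible, then $h_\xi\ge0$ by \eqref{eq:dual}, and \eqref{eq:lin} follows.

Conversely, assume \eqref{eq:lin}. Let $E$ be a compact set of points with $t>0$ at which $w_t$ exists and is negative. Then $P(E)\subset O$. Also $P^{-1}(P(E))=E$, because $P(x,t)$ determines $x$, and a monotone function takes only once a value at which its derivative is nonzero. Evaluating the measure on $P(E)$ gives $\int_Eh_\xi\ge0$. So, almost everywhere on $\{w_t<0\}$, we have $h_\xi\ge0$ for all rational $\xi$, and hence for all $\xi\in\R_+^2$. The equality case of \eqref{eq:dual} gives \eqref{eq:adm} there. On $\{w_t=0\}$, \eqref{eq:adm} is trivial.
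\end{proof}

\begin{lemma}\label{lem:trans}
Let $\pi$ be a path from $p$ to $q$. If $w$ is $c$-admissible, then
\begin{equation}\label{eq:trans}
\ell_m(\pi+b)\le T(q+b)-T(p+b)\qquad\text{for a.e. $b$ such that } p+b,\ q+b\in O.
\end{equation}
If $w$ is $c^*$-admissible, in particular if it is $c$-admissible, then
\begin{equation}\label{eq:lower}
T(p)+\Gamma[m_*](p,q)\le T(q')\qquad\text{whenever } p\notin A_0^\circ,\ p\le q\ll q'.
\end{equation}
In that case $D_0(q)$ is bounded as soon as $T(q')<\infty$ for some $q'\gg q$.
\end{lemma}

\begin{proof}
Let $\varphi\ge0$ be smooth, with compact support in the open set of shifts in \eqref{eq:trans}. The function $U(a)=\int T(a+b)\varphi(b)\,db$ is smooth near $\pi$. By \eqref{eq:lin} it satisfies $\xi\cdot\nabla U(a)\ge\gamma(\xi)\int m(a+b)\varphi(b)\,db$ there. Integrating along $\pi$ gives \eqref{eq:trans} tested against $\varphi$, which proves \eqref{eq:trans}.

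For \eqref{eq:lower} we may assume $T(q')<\infty$. Then $p+b$ and $q+b$ lie in $O$ for all small $b\gg0$. By \eqref{eq:trans} for the speed function $c^*$, there are $0\ll b_k\to0$ with $\ell_{m_*}(\pi+b_k)\le T(q')-T(p)$. Fatou's lemma gives \eqref{eq:lower}.

Finally, the straight segment shows that $\Gamma[m_*](p,q)\ge\int_0^{|q-p|}ds/M(|q|+s+1)$. By \eqref{eq:osgood} this tends to infinity with $|q-p|$.
\end{proof}

The next lemma is the only place where regularity of the initial profile is used directly.

\begin{lemma}\label{lem:entry}
Let $w$ be $c^*$-admissible and let $p\notin A_0^\circ$. Assume that $w(\cdot,0)$ is regular or that $p\notin A_0$. Let $\pi$ be a constant speed path from $p$ to a point $q\gg p$. For every $\eta>0$ there is $s\in(0,1)$ with
\[
\pi(s)\notin A_0\qquad\text{and}\qquad\ell_{m^*}(\pi|_{[0,s]})\le T(\pi(s))+\eta .
\]
\end{lemma}

\begin{proof}
If $\pi(s)\notin A_0$ for all $s>0$, any small $s$ will do. Otherwise $\pi(s_0)\in A_0$ for some $s_0>0$. Then $\pi([0,s_0])\subset\partial A_0$, the profile is regular, and $p\ll\pi(s_0)$ is impossible. So $\pi([0,s_0])$ is a nondegenerate segment of a horizontal or vertical line, and $m_*=m^*$ almost everywhere on that line.

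Let $s_1<1$ be the last time at which $\pi$ is on the line. For $s'<s_1<s$ we have $\pi(s')\ll\pi(s)$. Hence $\pi(s)\notin A_0$, and \eqref{eq:lower} gives $\ell_{m^*}(\pi|_{[0,s']})=\ell_{m_*}(\pi|_{[0,s']})\le T(\pi(s))$. Take $s'$ and $s$ close to $s_1$.
\end{proof}

\subsection{Limit points of the height process}
It suffices to treat almost sure convergence in \eqref{eq:init}. Indeed, under convergence in probability, every subsequence has a further subsequence along which \eqref{eq:init} holds almost surely for all rational $x$, and our arguments apply along subsequences. By the Lipschitz property of the heights we may thus assume that $v^n(\cdot,0)\to v_0$ locally uniformly, almost surely.

A \emph{limit point} is a locally uniform limit of $v^n$ along a subsequence, which may be random. Statements about limit points are understood to hold almost surely, for all limit points at once.

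\begin{lemma}\label{lem:compact}
For any consistent discretisation, almost surely every subsequence of $(v^n)$ has a limit point, and all limit points are evolutions with initial value $v_0$.
\end{lemma}

\begin{proof}
By Chernoff's bound and the Borel--Cantelli lemma, almost surely, for every $R$,
\[
\max_{|u|\le Rn,\ k\le Rn}\ \frac1n\Big|\sum_{l=1}^km_n(u+l\one)(\omega_{u+l\one}-1)\Big|\to0 .
\]
The successive jumps of one height correspond to sites $u,u+\one,\dots$, and $G^n(u)\ge G^n(u-\one)+m_n(u)\omega_u$ off $A_0^n$. Therefore, if $s\le t$ and $-v^n(x,s)\le y\le y'\le-v^n(x,t)$, then
\[
t-s\ge\int_y^{y'}\frac{dr}{M(|x|+2|r|+1)}-o(1),
\]
uniformly for $x,y,y'$ in bounded sets. With $s=0$ and \eqref{eq:osgood}, this shows that $v^n$ is bounded on compact sets, uniformly in large $n$. It then shows that $|v^n(x,t)-v^n(x,s)|\le C|t-s|+o(1)$ on compact sets. Since also $|v^n(x,t)-v^n(x',t)|\le|x-x'|+1/n$, the Arzel\`a--Ascoli argument applies.
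\end{proof}

Let $v^n\to w$ along a subsequence and let $u_n/n\to p$. If $p\in A_t^\circ$, then $G^n(u_n)\le nt$ for large $n$. If $p\notin A_t$, then $G^n(u_n)>nt$ for large $n$. Hence, along that subsequence,
\begin{equation}\label{eq:dict}
T(p)\le\liminf n^{-1}G^n(u_n)\le\limsup n^{-1}G^n(u_n)\le T(p')\qquad\text{for all } p'\gg p .
\end{equation}
On each line parallel to $\one$ the function $T$ is monotone, so it has countably many discontinuities there. It follows that $n^{-1}G^n(\fl{np})\to T(p)$ for almost every $p$, boundedly on compact subsets of $O$.

\begin{proposition}\label{prop:adm}
For any consistent discretisation, all limit points are $c^*$-admissible. For mesoscopic window averages they are $c$-admissible.
\end{proposition}

\begin{proof}
Put $\underline m=m_*$ in the first case and $\underline m=m$ in the second. For $0\le\varphi\in C_c(\R^2)$ and $a\in\Z^2$,
\begin{equation}\label{eq:weak}
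\liminf_n n^{-2}\sum_u\varphi(u/n)\,m_n(u+a)\ge\int\varphi\,\underline m .
\end{equation}
In the first case this is Fatou's lemma. In the second case $g_n\to m$ in $L^1_{\rm loc}$. Moreover, for fixed $K$ and for $p,p'$ in a compact set with $|p-p'|\le K/n$,
\begin{equation}\label{eq:slow}
|g_n(p)-g_n(p')|\le C\sup_{|b|\le K/(n\e_n)}\|\kappa(\cdot+b)-\kappa\|_{L^1}\to0 .
\end{equation}
These two facts give \eqref{eq:weak}.

Fix $\xi\in\N^2$. Let $\pi_u$ be the up-right lattice path from $u$ to $u+\xi$ that maximises the sum of the \emph{homogeneous} weights $\omega_a$, $a\ne u$. Let $\mu(\xi)$ be the mean of this maximum, and put
\[
W_u=\sum_{a\in\pi_u\setminus\{u\}}m_n(a)\,\omega_a .
\]
By translation invariance, $\E W_u=\sum_{0\le a\le\xi}\alpha_a\,m_n(u+a)$ with constants $\alpha_a\ge0$ whose sum is $\mu(\xi)$. The field $(W_u)$ has finite range of dependence, so $n^{-2}\sum_u\varphi(u/n)W_u$ has variance $O(n^{-2})$. By Chebyshev's inequality, the Borel--Cantelli lemma and \eqref{eq:weak}, almost surely
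\begin{equation}\label{eq:W}
\liminf_n n^{-2}\sum_u\varphi(u/n)\,W_u\ge\mu(\xi)\int\varphi\,\underline m .
\end{equation}
Approximating from below by a countable family of test functions, we obtain \eqref{eq:W} for all $\varphi$ and $\xi$ on a single event of probability one.

Let $w$ be a limit point and let $0\le\varphi\in C_c^\infty(O)$. For large $n$ in the subsequence and $u/n$ in the support of $\varphi$, the site $u$ is outside $A_0^n$ and $G^n(u+\xi)$ is finite. So $W_u\le G^n(u+\xi)-G^n(u)$ by \eqref{eq:rec}. Summation by parts gives
\[
n^{-2}\sum_u\varphi\Big(\frac un\Big)W_u\le n^{-2}\sum_un\Big[\varphi\Big(\frac{u-\xi}n\Big)-\varphi\Big(\frac un\Big)\Big]\frac{G^n(u)}n\longrightarrow-\int T\,\xi\cdot\nabla\varphi .
\]
Thus $\xi\cdot\nabla T\ge\mu(\xi)\underline m$ on $O$. By Rost's theorem \cite{Rost}, $\mu(k\xi)/k\to\gamma(\xi)$. Replacing $\xi$ by $k\xi$, we get $\xi\cdot\nabla T\ge\gamma(\xi)\underline m$ for $\xi\in\N^2$, and then for all $\xi\in\R^2_+$ by homogeneity and continuity. Apply Lemma \ref{lem:lin} to the speed function $1/\underline m$.
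\end{proof}

\subsection{An upper bound for passage times}
For $u\le u'$, let $G^n(u,u')$ be the maximum of $\sum_am_n(a)\omega_a$ over up-right lattice paths from $u$ to $u'$, endpoints included. Call a sequence of Borel functions $g_n\ge0$ \emph{slowly varying} if, for every compact $Q$ and every $K$, it is uniformly bounded on $Q$ and
\[
\sup\{|g_n(p)-g_n(p')|:p,p'\in Q,\ |p-p'|\le K/n\}\to0 .
\]
Mesoscopic window averages are slowly varying by \eqref{eq:slow}, and so is a fixed continuous function. The proof below is a skeleton count of the kind used in first-passage percolation \cite{GK}. The blocks have fixed microscopic size, which is why $n\e_n$ may diverge arbitrarily slowly.

\begin{proposition}\label{prop:upper}
Let $Q$ be a compact rectangle with sides parallel to the axes, and let $(g_n)$ be slowly varying. Suppose that $m_n(u)\le g_n(u/n)$ for $u\in nQ$ and large $n$. Then almost surely, uniformly over $u\le u'$ in $nQ$,
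\[
n^{-1}G^n(u,u')\le\Gamma[g_n](u/n,u'/n)+o(1).
\]
\end{proposition}

\begin{proof}
Let $Y(\xi)$ be the homogeneous passage time from $0$ to $\xi\in\Z_+^2$. We use the Burke property \cite[Lemma 4.2]{BCS}: if independent exponential weights of rates $1-\rho$ and $\rho$ are placed on the horizontal and vertical axes of a rate one environment, then the increments of the passage times along any column are independent exponentials of rate $\rho$. Comparing with this model at the point $\xi+\one$, we get $Y(\xi)\le S_1+S_2$ in a suitable coupling. Here $S_1$ is a sum of $\xi_1+1$ independent exponentials of rate $1-\rho$, and $S_2$ is a sum of $\xi_2+1$ independent exponentials of rate $\rho$.

Fix $\delta>0$. Since $\gamma(\xi)=\inf_{0<\rho<1}\{\xi_1/(1-\rho)+\xi_2/\rho\}$, there is $\beta>0$ such that for each $\xi$ some $\rho\in[\beta,1-\beta]$ attains this infimum within $\delta|\xi|$. Use the Cauchy--Schwarz inequality and the bound $-\log(1-x)\le x+x^2$ on $[0,1/2]$. For $0\le\theta\le\beta/4$ this gives
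\[
\log\E e^{\theta Y(\xi)}\le\theta\big[\gamma(\xi)+\delta|\xi|+2/\beta+2\theta(|\xi|+2)/\beta^2\big].
\]
So there are $\theta_0>0$ and $K_0$ such that
\begin{equation}\label{eq:mgf}
\log\E e^{\theta Y(\xi)}\le\theta\big(\gamma(\xi)+2\delta|\xi|\big)\qquad(0\le\theta\le\theta_0,\ |\xi|\ge K_0).
\end{equation}
Fix an integer $K\ge K_0$ with $K^{-1}\log(K+1)\le\theta_0\delta/2$.

By scaling, assume $g_n\le1$ on $Q$. Let $d>0$ bound the diameter of $Q$. A \emph{skeleton} is a sequence $u_0\le\dots\le u_k$ of sites of $nQ$ whose increments $\xi^i=u_i-u_{i-1}$ satisfy $|\xi^i|=K$. Then $kK\le dn$, and there are at most $Cn^3(K+1)^{dn/K}$ skeletons. Let $a_i$ be the supremum of $g_n$ on the rectangle with corners $u_{i-1}/n$ and $u_i/n$. Let $Y_i$ be the homogeneous passage time from $u_{i-1}$ to $u_i$ with the last weight omitted. The $Y_i$ are independent, so \eqref{eq:mgf} with $\theta=\theta_0a_i$ gives
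\[
\Pb\Big\{\sum_ia_i\big(Y_i-\gamma(\xi^i)\big)>3\delta dn\Big\}\le e^{-\theta_0\delta dn}.
\]
By the choice of $K$ and the Borel--Cantelli lemma, almost surely this event occurs for no skeleton once $n$ is large.

Take a lattice path from $u$ to $u'$ and let its skeleton consist of every $K$-th site. At most $K$ sites remain at the end, and almost surely they weigh $O(\log n)$, uniformly over the paths. So the weight of the path is at most $\sum_ia_i\gamma(\xi^i)+3\delta dn+o(n)$. By slow variation, the polygon $\pi$ through $u_0/n,\dots,u_k/n,u'/n$ satisfies $\ell_{g_n}(\pi)\ge n^{-1}\sum_ia_i\gamma(\xi^i)-o(1)$, again uniformly. Let $\delta\downarrow0$ along a sequence.
\end{proof}

\begin{lemma}\label{lem:restart}
Let $v^n\to w$ along a subsequence. Suppose that $t\ge0$, $q\notin A_t$, and $D_t(q)$ is bounded. Along a further subsequence there are sites $u_n\le\fl{nq}$ with $u_n/n\to p\in D_t(q)$ and
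\[
T(q)\le t+\liminf_n n^{-1}G^n(u_n,\fl{nq}).
\]
\end{lemma}

\begin{proof}
For some $R$, the points $q-(R,0)$ and $q-(0,R)$ lie in $A_t^\circ$. Since $A^n_{nt}$ is a down-set, for large $n$ all sites below $\fl{nq}$ and outside $A^n_{nt}$ are within distance $2Rn+2$ of $\fl{nq}$. The site $\fl{nq}$ is one of them.

Starting from $\fl{nq}$, move repeatedly to the predecessor that attains the maximum in \eqref{eq:rec}. Stop at the first site $u_n$ whose two predecessors both lie in $A^n_{nt}$. Then $G^n(\fl{nq})\le nt+G^n(u_n,\fl{nq})$. Since $u_n\notin A^n_{nt}$, any accumulation point of $u_n/n$ lies in $D_t(q)$. Conclude by \eqref{eq:dict}.
\end{proof}

\subsection{Hydrodynamic limit for window averages}

\begin{proposition}\label{prop:compa}
Let $w$ be a limit point for mesoscopic window averages with initial profile $v_0$. Let $\bar w\in\cS(v_0+\delta)$, where either $\delta>0$, or $\delta=0$ and $v_0$ is regular. Then $w\le\bar w$.
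\end{proposition}

\begin{proof}
Since $T$ is lower semicontinuous, it suffices to prove $T(q)\le\bar T(q')$ for $q\ll q'$. We may assume that $q\notin A_0$ and $\bar T(q')<\infty$. Then $D_0(q)\subset\bar D_0(q)$ is bounded by Lemma \ref{lem:trans}.

Fix $a$ with $q\ll a\ll q'$. By Lemma \ref{lem:restart} and Proposition \ref{prop:upper}, along a subsequence there are constant speed paths $\pi_n$ that end at $a$, with $\pi_n(0)\to p\in D_0(q)$ and
\[
T(q)\le\liminf_n\ell_{g_n}(\pi_n).
\]
We may assume that $\pi_n$ converges uniformly to a constant speed path $\pi$ from $p$ to $a$. We have $p\notin\bar A_0^\circ$. If $\delta>0$, then $\bar A_0\subset A_0^\circ$, so even $p\notin\bar A_0$. Given $\eta>0$, take $s$ from Lemma \ref{lem:entry} applied to $\bar w$. By Lemma \ref{lem:usc},
\[
\limsup_n\ell_{g_n}(\pi_n|_{[0,s]})\le\ell_{m^*}(\pi|_{[0,s]})\le\bar T(\pi(s))+\eta .
\]
For large $n$ and $|b|\le1$, the points $\pi_n(s)+\e_nb$ and $a+\e_nb$ lie in $\bar O$ and below $q'$. Fubini's theorem and \eqref{eq:trans} give
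\[
\ell_{g_n}(\pi_n|_{[s,1]})=\int\ell_m(\pi_n|_{[s,1]}+\e_nb)\,\kappa(b)\,db\le\bar T(q')-\int\bar T(\pi_n(s)+\e_nb)\,\kappa(b)\,db .
\]
Since $\bar T$ is lower semicontinuous, the upper limit of the right side is at most $\bar T(q')-\bar T(\pi(s))$. Adding the two bounds yields $T(q)\le\bar T(q')+\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LLN} in case (a)]
By Lemma \ref{lem:compact} it suffices to identify the limit points $w$. By Proposition \ref{prop:adm}, $w\in\cS(v_0)$, so $w\ge v$. If $v_0$ is regular, Proposition \ref{prop:compa} gives $w\le v$. This proves (1).

Let $v^{(s)}$ be the function \eqref{eq:v} for the profile $v_0+s$. It is nondecreasing in $s$, because $\bar w\in\cS(v_0+s')$ and $s<s'$ imply $\min\{\bar w,v_0+s\}\in\cS(v_0+s)$. By the same two propositions, every limit point with initial profile $v_0+s$ satisfies
\begin{equation}\label{eq:sandwich}
v^{(s-\delta)}\le w\le v^{(s+\delta)}\qquad\text{for all }\delta>0 .
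\end{equation}
Outside a countable set of $s$, all the monotone functions $s\mapsto v^{(s)}(x,t)$ with $(x,t)$ rational are continuous. For such $s$, the continuous functions $w$ and $v^{(s)}$ agree at rational points, and hence everywhere. This proves (2). If $\tilde c$ does not depend on $y$, then $v^{(s)}=v+s$, and \eqref{eq:sandwich} gives (3).
\end{proof}

\section{Solutions to discontinuous Hamilton--Jacobi equations}\label{sec:sol}

Define the essential upper envelope $\hat m(p)=\lim_{r\downarrow0}\operatorname*{ess\,sup}_{|a-p|<r}m(a)$. It satisfies $\hat m\le m^*$.

\begin{proposition}\label{prop:visc}
For any consistent discretisation, all limit points are viscosity solutions of \eqref{eq:HJ}. For mesoscopic window averages, \eqref{eq:sub} holds with $1/\hat m(P)$ in place of $\tilde c_*(x,-w)=1/m^*(P)$.
\end{proposition}

\begin{proof}
Let $w$ be a limit point, let $t_0>0$, and put $p^0=P(x_0,t_0)$.

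Suppose first that $w-\phi$ has a local minimum at $(x_0,t_0)$. We may assume that it is strict. Let $\lambda>c^*(p^0)$. By Proposition \ref{prop:adm}, $w_t+\lambda f(w_x)\ge0$ almost everywhere near $(x_0,t_0)$. Since $f$ is concave, the mollifications $w^\e$ of $w$ satisfy the same inequality everywhere in a smaller neighbourhood. Evaluate it at local minima of $w^\e-\phi$ that converge to $(x_0,t_0)$, and then let $\lambda\downarrow c^*(p^0)$. This gives \eqref{eq:super}.

Now suppose that $w-\phi$ has a local maximum at $(x_0,t_0)$. Put $\rho=\phi_x(x_0,t_0)\in[0,1]$ and $J=-\phi_t(x_0,t_0)$. Then $J\ge0$, since $w$ is nonincreasing in $t$. Let $\bar m=m^*$ in general, and $\bar m=\hat m$ for mesoscopic window averages. Assume for a contradiction that $J\,\bar m(p^0)<f(\rho)$. Then $0<\rho<1$, and there are a rational $\mu>\bar m(p^0)$ and $\eta>0$ such that
\begin{equation}\label{eq:mu}
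\mu\,(J+2\eta)<f(\rho).
\end{equation}
There is a square $Q$ with rational corners and with $p^0$ in its interior such that $m_n\le\mu$ on $nQ$ for large $n$.

For small $r>0$ put $q=p^0+\eta r\one$. Then $T(q)>t_0$. The local maximum gives
\[
-w(p_1-p_2,t_0-r)-p_2\ge-\nu(\rho)\cdot(p-p^0)-Jr-o(r+|p-p^0|).
\]
The segment $\{p\le q:\nu(\rho)\cdot(q-p)=(J+2\eta)r\}$ is within distance $O(r)$ of $p^0$, and on it the right side equals $\eta r-o(r)$. So for small $r$ this segment lies in the down-set $A^\circ_{t_0-r}$, and
\[
D_{t_0-r}(q)\subset\{p\le q:\nu(\rho)\cdot(q-p)\le(J+2\eta)r\}\subset Q^\circ .
\]
Apply Lemma \ref{lem:restart} at time $t_0-r$, and Proposition \ref{prop:upper} with $g_n\equiv\mu$. For some $p\in D_{t_0-r}(q)$ we obtain, using \eqref{eq:dual} and \eqref{eq:mu},
\[
T(q)\le t_0-r+\mu\gamma(q-p)\le t_0-r+\frac{\mu(J+2\eta)r}{f(\rho)}<t_0 .
\]
This is a contradiction.
\end{proof}

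\begin{proof}[Proof of Theorem \ref{thm:ae}]
By case (a) of Theorem \ref{thm:LLN}, $v$ is a limit point for mesoscopic window averages. So it satisfies \eqref{eq:adm}. At a point of differentiability, $v$ can be touched from above by a $C^1$ function with the same gradient. Hence Proposition \ref{prop:visc} gives
\[
f(v_x)/\hat m(P)\le-v_t\le f(v_x)/m(P)\qquad\text{a.e.}
\]
Where $v_t=0$, the first inequality forces $f(v_x)=0$, and \eqref{eq:HJ} holds.

By hypothesis $m$ agrees almost everywhere with an upper semicontinuous function, which dominates $\hat m$. Thus $\hat m\le m$ off a null set. By \eqref{eq:area}, $P$ avoids this null set almost everywhere on $\{v_t<0\}$, so \eqref{eq:HJ} holds almost everywhere there as well.

Differentiating in $x$ in the sense of distributions gives the conservation law. Finally, the two sides of \eqref{eq:maxcur} equal $v_0-w$ and $v_0-v$, and $w\ge v$ because $w\in\cS(v_0)$.
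\end{proof}

\begin{remark}\label{rem:fail}
The following example is modelled on a known phenomenon for measurable Riemannian metrics \cite{Sturm}. Let $N$ be an open set of finite area that contains every line through two rational points. Put $c=1/2$ on $N$ and $c=1$ elsewhere. For a $c$-admissible evolution, \eqref{eq:lower} applied to rational segments gives $T(q)-T(p)\ge2\gamma(q-p)$ for all $p\ll q$ in $O$. By Lemma \ref{lem:lin}, $\cS(v_0)$ is then the same as for the constant speed $1/2$. For $v_0(x)=x/2$ we get $v=x/2-t/8$, which violates \eqref{eq:HJ} wherever $P\notin N$.
\end{remark}

\section{Uniqueness of solutions with height-dependent discontinuities}\label{sec:unique}

\begin{lemma}\label{lem:viscadm}
Every viscosity solution is a $c^*$-admissible evolution.
\end{lemma}

\begin{proof}
Since $0\le f(\phi_x)\le1/4$ at touching points, $w$ satisfies $w_t\le0$, and locally $w_t\ge-C$, in the viscosity sense. For continuous functions these inequalities mean that $w$ is nonincreasing in $t$ and that $w+Ct$ is locally nondecreasing in $t$ \cite[Section II.5]{BCD}. So $w$ is an evolution. At points of differentiability, \eqref{eq:super} is \eqref{eq:adm} for the speed function $c^*$.
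\end{proof}

For a profile $v_0$ and $q\notin A_0^\circ$, define the passage time from the initial curve by
\[
\Lambda(q)=\sup_{p\in D_0(q)}\Gamma[m^*](p,q).
\]
In the next proof the test functions are level curves of a smooth function on the LPP plane. This is how we avoid the dependence of the Hamiltonian on the unknown.

\begin{lemma}\label{lem:subbound}
Let $w$ be a viscosity solution. If $q\notin A_0$ and $D=D_0(q)$ is bounded, then $T(q)\le\Lambda(q)$.
\end{lemma}

\begin{proof}
Let $g\ge0$ be continuous with compact support, and such that $g>m^*$ on the compact set $D$. Let $V(a)$ be the supremum of $\ell_g$ over all paths that end at $a$. We first show that $T(q)\le V(q)$.

The function $V$ is bounded and nondecreasing. Appending segments to paths shows that $\xi\cdot\nabla V\ge\gamma(\xi)g$ in the sense of distributions, for all $\xi\in\R^2_+$. Let $U=V*\varphi$, where $\varphi$ is a smooth probability density supported in $\R^2_+$ and close to the origin. Since $g-m^*$ has a positive minimum on $D$, we can arrange that
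\begin{equation}\label{eq:strict}
0\le U\le V,\qquad\xi\cdot\nabla U>\gamma(\xi)\,m^*\quad\text{on $D$, for all }\xi\in\R^2_+\setminus\{0\}.
\end{equation}
For $\eta,\tau>0$, $a\ll q$ and $0\le t<\tau$, put
\[
U_\eta(a)=U(a)+\frac\eta{q_1-a_1}+\frac\eta{q_2-a_2},\qquad\theta(t)=t-\frac\eta{\tau-t}.
\]
The gradient inequality in \eqref{eq:strict} holds for $U_\eta$ as well, and $\theta'\le1$. Consider
\[
\Phi(x,t)=\theta(t)-U_\eta(P(x,t))\qquad\text{on }\{(x,t):0\le t<\tau,\ P(x,t)\ll q\}.
\]
On this set $P(x,t)\in D$, so $x$ is bounded.

Suppose that $\Phi$ is positive somewhere. We have $\Phi<0$ at $t=0$, and $\Phi\to-\infty$ at the rest of the boundary. So $\Phi$ attains its maximum $\Phi_0$ at a point $(x_0,t_0)$ with $t_0>0$. Both partial derivatives of $U_\eta$ are positive. Hence the equation
\[
U_\eta(x-\phi,-\phi)=\theta(t)-\Phi_0
\]
defines a $C^1$ function $\phi(x,t)$ near $(x_0,t_0)$ that equals $w$ at this point. The inequality $\Phi\le\Phi_0$ says that $w\le\phi$.

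Let $p^0=P(x_0,t_0)$ and $\sigma=\one\cdot\nabla U_\eta(p^0)$. Implicit differentiation at $(x_0,t_0)$ gives $\nabla U_\eta(p^0)=\sigma\nu(\phi_x)$ and $\phi_t=-\theta'(t_0)/\sigma$. Thus \eqref{eq:sub} reads
\[
\sigma f(\phi_x)\le\theta'(t_0)\,m^*(p^0)\le m^*(p^0).
\]
But \eqref{eq:strict} and the equality case of \eqref{eq:dual} give $\sigma f(\phi_x)>m^*(p^0)$. This contradiction shows that $\Phi\le0$.

Let $\eta\downarrow0$ and then $\tau\to\infty$. We find that $t\le U(P(x,t))\le V(q)$ whenever $P(x,t)\ll q$. If $t<T(q)$, then $P(q_1-q_2,t)\ll q$. Therefore $T(q)\le V(q)$.

Now apply this to $g^k(a)=\max_{p\in D}\big(m^*(p)+k^{-1}-k|a-p|\big)_+$. These functions are supported in a common compact set, and $\limsup g^k(a_k)\le(m^*1_D)(a)$ whenever $a_k\to a$. Choose nearly optimal constant speed paths that start in this compact set, and extract a uniform limit $\pi$. Lemma \ref{lem:usc} gives $T(q)\le\ell_{m^*1_D}(\pi)$. A path that ends at $q$ stays in $D$ once it has entered $D$, so the right side is at most $\Lambda(q)$.
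\end{proof}

\begin{proposition}[Comparison]\label{prop:compb}
Assume that $c$ has no gap. Let $w$ be a viscosity solution with initial profile $v_0$, and let $\bar w$ be a $c^*$-admissible evolution with initial profile $v_0+\delta$. Suppose that either $\delta>0$, or $\delta=0$ and $v_0$ is regular. Then $w\le\bar w$.
\end{proposition}

\begin{proof}
As before, it suffices to prove $T(q)\le\bar T(q')$ when $q\ll q'$, $q\notin A_0$ and $\bar T(q')<\infty$. The set $D_0(q)\subset\bar D_0(q)$ is bounded by Lemma \ref{lem:trans}. By Lemma \ref{lem:subbound}, it is enough to show that
\begin{equation}\label{eq:LambdaT}
\Lambda(q)\le\bar T(q').
\end{equation}
Take a path from a point of $D_0(q)$ to $q$. Extend it by a short segment in the direction $\one$, and call the result $\pi$, parametrised at constant speed. Choose $b$ with $\pi(1)\ll b\ll q'$. Given $\eta>0$, take $s$ from Lemma \ref{lem:entry} applied to $\bar w$. If $a\ll\pi(s)$ is close to $\pi(s)$, then $a\notin\bar A_0$. The no gap condition and \eqref{eq:lower} give
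\[
\ell_{m^*}(\pi|_{[s,1]})\le\Gamma[m_*](a,b)\le\bar T(q')-\bar T(a).
\]
Let $a\to\pi(s)$, use the lower semicontinuity of $\bar T$, and add the bound of Lemma \ref{lem:entry}. We get $\ell_{m^*}(\pi)\le\bar T(q')+\eta$, which proves \eqref{eq:LambdaT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LLN} in case (b)]
Let $v_0$ be regular. By Lemma \ref{lem:viscadm} and Proposition \ref{prop:compb}, there is at most one viscosity solution. By case (a) and Proposition \ref{prop:visc}, $v$ is one. Every limit point for $(m_n)$ is a viscosity solution too, so it equals $v$. This proves (1).

For (2) and (3) it suffices to verify \eqref{eq:sandwich} for a limit point $w$ with initial profile $v_0+s$. The upper bound is Proposition \ref{prop:compb}. For the lower bound, let $w'$ be a limit point for mesoscopic window averages with initial profile $v_0+s-\delta$. Then $v^{(s-\delta)}\le w'$ by Proposition \ref{prop:adm}, and $w'\le w$ by Proposition \ref{prop:compb}.
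\end{proof}

\begin{remark}[Variational formula]
Let $c$ have no gap and let $v_0$ be regular. The arrival time of $v$ satisfies $T(q)\le\Lambda(q)\le T(q')$ for $q\notin A_0$ and $q\ll q'$. This follows from Lemma \ref{lem:subbound} and \eqref{eq:LambdaT}, since $\Lambda(q)=\infty$ when $D_0(q)$ is unbounded. Therefore
\[
v(x,t)=-\inf\{y>-v_0(x):\Lambda(x+y,y)>t\},
\]
which is the counterpart of the level curve formula of \cite{BGS}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
We have just shown that (i) implies (ii), with solution $v$. By Lemma \ref{lem:compact} and Proposition \ref{prop:visc}, (ii) implies (iii).

Suppose that (i) fails. Then there are $p'\ll p\le q\ll q'$ and $t$ with
\[
\Gamma[m_*](p',q')<t<\Gamma[m^*](p,q).
\]
Choose $a$ with $p'\ll a\ll p$. Let the initial curve consist of the two half-lines from $a$ with directions $(-\eta,1)$ and $(1,-\eta)$. The corresponding profile is regular, and $p\notin A_0$. For small $\eta>0$, the set $D_0(q')$ is compact and all its points are $\gg p'$. Fix deterministic initial data with this profile. Put $x=q'_1-q'_2$, and choose $h>0$ so that $q'':=q'-h\one\gg q$.

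For a continuous probability density $\kappa$ supported in $\{|b|\le 1\}$ and $r>0$, define
\[
g^+_r(y)=\int\Big(\sup_{|y'-y-rb|<2r}m(y')\Big)\kappa(b)\,db,\qquad y\in\R^2,
\]
and define $g^-_r$ in the same way with an infimum. These functions are continuous, and $g_r^-\le m_*\le m^*\le g_r^+$. Their values at $y$ lie between the infimum and the supremum of $m$ within distance $3r$ of $y$. So sampling $g^\pm_{r_n}$ is a consistent discretisation whenever $r_n\to0$.

First sample $g^-_{r_n}$ with $r_n=n^{-1/2}$. This sequence is slowly varying, as in \eqref{eq:slow}. By Lemma \ref{lem:restart} and Proposition \ref{prop:upper}, every limit point has $T(q')\le\Gamma[m_*](p',q')<t$. Hence $\liminf(-v^n(x,t))\ge q'_2$ almost surely.

Next fix $r$ and sample $g_r^+$. The continuous speed function $1/g_r^+$ satisfies Assumption \ref{ass:c}. By Proposition \ref{prop:adm} and \eqref{eq:lower} for this speed function, every limit point has $T(q'')\ge\Gamma[g_r^+](p,q)>t$. Hence $\Pb\{-v^n(x,t)\le q_2'-h\}\to1$. By a diagonal argument, this remains true when $r=r_n\to0$ slowly enough.

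Use the first discretisation for even $n$ and the second for odd $n$. The result is consistent, and $v^n(x,t)$ does not converge in law. So (iii) fails.
\end{proof}

\appendix

\section{The proof of the local criterion for no gap}\label{app:gap}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
Fix $p'\ll p\le q\ll q'$ and a path from $p$ to $q$. Extend it by a short segment in the direction $\one$ to a constant speed path $\pi$ with $\pi(1)\ll q'$. Put
\[
\lambda(s)=m^*(\pi(s))\,\gamma(\pi'(s)),\qquad F(s)=\sup\{\Gamma[m_*](p',a):p'\le a\ll\pi(s)\}.
\]
The function $F$ is nondecreasing, with values in $[0,\Gamma[m_*](p',q')]$. Let $dF$ be its Stieltjes measure on $(0,1)$. It suffices to prove that $\int_0^1\lambda\le dF((0,1))$.

Let $E_e$ be the Borel set of times $s$ such that $e$ is a slow direction at $\pi(s)$. Suppose that $s<s'<s''$ and $\pi(s')\ll\pi(s'')$, and let $p'\le a\ll\pi(s)$. For large $k$ we have $a\le\pi(s)+e/k$ and $\pi(s')+e/k\ll\pi(s'')$. Concatenation then gives
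\[
\Gamma[m_*](p',a)+\ell_{m_*}\big(\pi|_{[s,s']}+e/k\big)\le F(s'').
\]
On $E_e$ we have $m_*(\pi+e/k)\to m^*(\pi)$. By Fatou's lemma,
\begin{equation}\label{eq:shift}
\int_{[s,s']\cap E_e}\lambda\le F(s'')-F(s).
\end{equation}

Call $[\alpha,\beta]$ \emph{flat} if it is a maximal nondegenerate interval on which one coordinate of $\pi$ is constant. Flat intervals have disjoint interiors and do not contain $1$. If $[\alpha,\beta]$ is flat and $\alpha<s<s'<\beta<s''$, then $\pi(s')\ll\pi(s'')$. Apply \eqref{eq:shift} with the vector given by condition (2), and let $s\downarrow\alpha$, $s'\uparrow\beta$ and $s''\downarrow\beta$. This gives
\begin{equation}\label{eq:flat}
\int_\alpha^\beta\lambda\le dF((\alpha,\beta]).
\end{equation}

Let $Y$ be the complement in $(0,1)$ of the flat intervals. If $s''\in Y$, then $\pi(s')\ll\pi(s'')$ for all $s'<s''$. So \eqref{eq:shift} yields
\[
\int_{[s,s'']\cap E_e}\lambda\le F(s'')-F(s)\qquad\text{for all } s<s''\in Y.
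\]
Almost every $s\in Y\cap E_e$ is a limit from the right of points of $Y$, a Lebesgue point of $\lambda1_{E_e}$, and a point of differentiability of $F$. At such a point $F'(s)\ge\lambda(s)$. By condition (1), the countably many sets $E_e$, $e\in\mathcal E$, cover almost all of $(0,1)$. Hence $\int_Y\lambda\le\int_YF'\le dF(Y)$. The set $Y$ and the intervals $(\alpha,\beta]$ are pairwise disjoint, so adding \eqref{eq:flat} over the flat intervals finishes the proof.
\end{proof}

\section{Counterexamples}\label{app:ex}

\begin{proof}[Proof of Proposition \ref{prop:sharp}(1)]
We place thin slow bars across the diagonal direction, on a sparse sequence of scales. A continuum path gains little from crossing a bar. At the matching scale, however, a lattice path can choose the largest of many weights in each bar.

Let $K\ge1$ be an integer such that $n\e_n\le K$ for infinitely many $n$. Let $L\ge4K$ be a multiple of $8$ with $\log(L/4)>60K$. Write $x(p)=p_1-p_2$ and $\sigma(p)=p_1+p_2$. We will choose integers $n_k$ with $n_1\ge L$, $n_{k+1}\ge5n_k$ and $n_k\e_{n_k}\le K$. Define the closed sets
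\[
B_k=\{p:2L\le n_kx(p)\le3L,\ \operatorname{dist}(n_k\sigma(p),L\Z)\le K\}.
\]
Let $m=1+L$ on $\bigcup_kB_k$ and $m=1$ elsewhere. Each horizontal or vertical line contains countably many discontinuities of $m$, so every profile is regular.

\emph{The scales $n=n_k$.} For $3\le j\le2n/L-3$, consider the sites $u$ with $\sigma(u)=jL$ and $9L/4\le x(u)\le11L/4$. There are at least $L/4$ of them for each $j$. Their windows lie in $B_k$, so $m_n(u)=1+L$. They lie between $0$ and $n\one$, and each site on level $j$ is below each site on level $j+1$. So one lattice path collects the largest weight on every level. The maximum of $L/4$ standard exponentials has mean at least $\log(L/4)$. By the weak law of large numbers,
\begin{equation}\label{eq:big}
\Pb\{G^{n_k}(n_k\one)>60Kn_k\}\to1 .
\end{equation}

\emph{Intermediate scales.} Let $m^{(k)}$ be defined like $m$, using only $B_1,\dots,B_k$. It is upper semicontinuous. Parametrise a path from $0$ to $2\cdot\one$ by $\sigma\in[0,4]$, so that $x$ is $1$-Lipschitz along it. After a visit to $B_j$, the path stays for a time $L/n_j$ in the strip $\{L\le n_jx\le4L\}$, which meets no other $B_i$. During that time it spends at most $2K/n_j$ in $B_j$.

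Start such an interval at the first visit to $B_1\cup\dots\cup B_k$, start another at the first visit after that interval has ended, and so on. The intervals have total length at most $5$. So the path spends a time at most $10K/L$ in $B_1\cup\dots\cup B_k$. Since $\gamma(\xi)\le2|\xi|$,
\[
\Gamma[m^{(k)}](0,2\cdot\one)\le2(4+10K)\le28K .
\]
Apply Proposition \ref{prop:upper} to continuous functions that decrease strictly to $m^{(k)}$, and then Lemma \ref{lem:usc}. We find $n_k'>n_k$ such that, for the window averages $m^{(k)}_n$ of $m^{(k)}$ at $n=n_k'$, the passage time from $0$ to $2n\one$ is at most $29Kn$ with probability at least $1-1/k$.

All later bars lie in the strip $\{0<x\le3L/n_{k+1}\}$. Choose $n_{k+1}$ so large that this strip adds at most $1$ to each window average at $n=n'_k$. If $\e_n>0$, this is possible because $\kappa$ is integrable. If $\e_n=0$, it is possible because a thin enough strip misses $n^{-1}\Z^2$. Then $m_n\le2m_n^{(k)}$ at $n=n_k'$, and so
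\begin{equation}\label{eq:small}
\Pb\{G^{n'_k}(2n'_k\one)\le58Kn'_k\}\to1 .
\end{equation}

Take $t=59K$. By \eqref{eq:big} and \eqref{eq:small}, with probability tending to one, $-v^n(0,t)\le1$ along $(n_k)$ and $-v^n(0,t)\ge2$ along $(n_k')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}(2) and (3)]
In (2) the process is still defined by \eqref{eq:rec}, with heights allowed to reach $-\infty$. For every $q\ge0$,
\[
\Gamma[m](0,q)\le t_*:=2\int_0^\infty\frac{dr}{M(r)}<\infty .
\]
Proposition \ref{prop:upper} does not use \eqref{eq:osgood}. It gives $\limsup n^{-1}G^n(Rn\one)\le t_*$ almost surely for every $R\in\N$. Hence $v^n(0,t)\to-\infty$ for $t>t_*$.

For (3), let $m=2$ on $\{p_2<0\}$ and $m=1$ elsewhere. Let $A_0^n$ be the complement of the quadrant $\{u\ge(0,\pm\lceil2n\e_n\rceil)\}$. Both signs give the profile $\min\{x,0\}$. Take $q=(1,1/9)$. With the plus sign, all means in the quadrant equal $1$, so the limit is Rost's and has $T=\gamma$ near $q$, where $\gamma(q)=16/9$. With the minus sign, the bottom row has mean $2$, so $\liminf n^{-1}G^n(\fl{nq})\ge2$. By \eqref{eq:dict}, every limit point then has $T(q')\ge2$ for all $q'\gg q$, and so differs from Rost's limit.

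To see that the second sequence converges as well, compare it with the quadrant whose rows below height $n\delta$ all have mean $2$. Proposition \ref{prop:upper} and Lemma \ref{lem:usc}, followed by $\delta\downarrow0$, bound $\limsup n^{-1}G^n(\fl{nq})$ for $q\gg0$ by $\max_{0\le s\le q_1}\{2s+\gamma(q_1-s,q_2)\}$. Paths that follow the bottom row up to $\fl{ns}$ attain this value. By \eqref{eq:dict}, this determines the limit point.
\end{proof}

\end{document}
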